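\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Hrushovski property without generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hrushovski property (EPPA) is the main tool for producing generic automorphisms of homogeneous structures. We show that by itself it does not produce any, even in a finite relational language and even after naming finitely many constants.

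We construct a finitely bounded Fra\"iss\'e class with strong amalgamation and coherent EPPA such that every conjugacy class in the automorphism group of its limit is meager. The limit is primitive and supersimple of SU-rank~$1$, and the group has a dense diagonal conjugacy class in every dimension. A variant of the construction has a generic automorphism, while all its conjugacy classes of pairs are meager. We also give an imprimitive example with EPPA and meager conjugacy classes in a binary language.
\end{abstract}

\tableofcontents

\section{Introduction}

A class $\K$ of finite structures has the \emph{Hrushovski property}, or the \emph{extension property for partial automorphisms} (EPPA), if every $A\in\K$ has an extension $B\in\K$ such that each isomorphism between substructures of $A$ extends to an automorphism of $B$. A tuple in $G^n$, where $G$ is a Polish group, is \emph{generic} if its orbit under diagonal conjugation is comeager. The group has \emph{ample generics} if it has generic tuples of every length.

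The two notions have a common origin. Hrushovski~\cite{Hr} proved EPPA for graphs, and Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS} used it to obtain ample generics, and then the small index property, for the random graph. Their argument has a second ingredient, now called the amalgamation property with automorphisms (APA); see \cite[Chapter~2]{Sin}. In most applications EPPA takes all the work and APA is immediate. This is so for all free amalgamation classes in finite relational languages, by Siniora and Solecki~\cite{SS}.

APA cannot simply be omitted. A group with a proper open subgroup of finite index has no dense conjugacy class. This happens for an equivalence relation with two classes, and for the generic $n$-partite tournaments with $n$ finite, whose ages have EPPA by Hubi\v cka, Jahel, Kone\v cn\'y and Sabok~\cite{HJKS}. A less obvious failure of APA was found by Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} in the class of two-graphs, which also has EPPA. However, these obstructions disappear when finitely many points are named. For instance, a point stabilizer of the generic two-graph is the automorphism group of the random graph. In the same spirit, the automorphism group of every $\omega$-stable $\omega$-categorical structure has an open subgroup with ample generics~\cite{HHLS}. This leaves the following problem, which to our knowledge has been open.

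\begin{quote}
\emph{Let $M$ be homogeneous in a finite relational language, and suppose that its age has EPPA. Must some open subgroup of $\Aut(M)$ have ample generics, or at least a generic element?}
\end{quote}

The answer to both parts is negative, and it stays negative under strong additional hypotheses. We define two Fra\"iss\'e classes $\K_2$ and $\K_3$ in finite relational languages, with limits $\M_2$ and $\M_3$, and we prove the following.

\begin{itemize}
\item Both classes are finitely bounded and have strong amalgamation. Both limits are primitive and supersimple of SU-rank~$1$, and their automorphism groups have dense diagonal conjugacy classes in all dimensions (Proposition~\ref{prop:basic}).

\item Both classes have coherent EPPA (Theorem~\ref{thm:eppa}).

\item Every conjugacy class of $\Aut(\M_2)$ is meager. Hence no open subgroup of $\Aut(\M_2)$ has a generic element (Corollary~\ref{cor:M2}).

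\item $\M_3$ has a generic automorphism, but no open subgroup of $\Aut(\M_3)$ has a generic pair (Theorem~\ref{thm:M3}).

\item There is a homogeneous structure in a finite binary relational language whose age has EPPA and whose automorphism group has only meager conjugacy classes (Theorem~\ref{thm:binary}).
\end{itemize}

In particular, in the theorem of~\cite{HHLS} quoted above, $\omega$-stability cannot be relaxed to supersimplicity, even in the presence of coherent EPPA. The structure $\M_3$ should be compared with the familiar examples having a generic automorphism but no generic pair, such as the rational order (Truss~\cite{T92} and Hodkinson, see~\cite{T07}) and the universal meet-tree (Kaplan, Rzepecki and Siniora~\cite{KRS}). Those contain infinite linear orders and fail EPPA.

Here is the idea for $\M_2$. It is a graph with red and blue edges. Whenever a red triangle and a blue triangle share a vertex $w$, one of the other four vertices is marked. An automorphism fixing $w$ therefore cannot flip both a red and a blue triangle at $w$. For a sufficiently divisible $m$, finitely much information about $g$ does not decide which colour is flipped by $g^m$. These decisions add up to an invariant that takes each value on a nowhere dense set. Most of the work goes into showing that such a restriction on symmetries is compatible with coherent EPPA.

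\section{Preliminaries}

\subsection{Partial automorphisms}

Let $\K$ be a Fra\"iss\'e class of finite structures with limit $M$. A \emph{partial automorphism} of $A\in\K$ is an isomorphism between two substructures of $A$. The class has \emph{coherent EPPA} if for every $A\in\K$ there are an extension $B\in\K$ and a map $p\mapsto\hat p$, from partial automorphisms of $A$ to automorphisms of $B$, such that $\hat p$ extends $p$ and
\[
 \widehat{q\circ p}=\hat q\circ\hat p\qquad\text{whenever }\rng(p)=\dom(q).
\]
A map with this last property is called \emph{coherent}. It sends partial identities to the identity and inverses to inverses.

A Fra\"iss\'e class in a relational language is a \emph{free amalgamation class} if, whenever two of its members agree on their intersection, their union with no further relations is again a member.

\begin{theorem}[Siniora--Solecki~\cite{SS}]\label{thm:SS}
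Every free amalgamation class in a finite relational language has coherent EPPA.
\end{theorem}

An \emph{$n$-system} is a tuple $\langle A,p_1,\dots,p_n\rangle$, where $A\in\K$ and the $p_i$ are partial automorphisms of $A$. An embedding of it into $\langle B,q_1,\dots,q_n\rangle$ is an embedding $f\colon A\to B$ with $f\circ p_i\subseteq q_i\circ f$ for all $i$. The $n$-systems have the \emph{joint embedding property} (JEP) if any two of them embed in a third. They have the \emph{weak amalgamation property} (WAP) if every $n$-system $S$ has an extension $S'$ such that any two extensions of $S'$ can be amalgamated over $S$.

\begin{theorem}[{Kechris--Rosendal~\cite[Section~2 and Theorem~6.2]{KR}; see also Ivanov~\cite{Iv}}]\label{thm:KR}
There is a dense diagonal conjugacy class in $\Aut(M)^n$ if and only if the $n$-systems have JEP. There is a comeager one if and only if they have JEP and WAP.
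\end{theorem}

\subsection{Spaces of actions}

Let $F_n$ be the free group of rank $n$. We identify $\Aut(M)^n$ with the space of actions of $F_n$ on $M$. All actions on structures are by automorphisms. If $\alpha$ is an action of $F_n$ on a finite substructure of $M$, we write $V_\alpha$ for the set of actions on $M$ that extend $\alpha$. This set is open, and it is nonempty by homogeneity.

\begin{observation}\label{obs:open}
Suppose that $\K$ has EPPA.
\begin{enumerate}
\item For every nonempty open $U\subseteq\Aut(M)^n$ and every $w\in M$ there is an action $\alpha$ on a finite substructure $A\ni w$ of $M$ such that $V_\alpha\subseteq U$.
\item If $B\in\K$ extends $A$ and an action $\beta$ on $B$ extends $\alpha$, then $B$ can be placed in $M$ over $A$, and then $V_\beta\subseteq V_\alpha$.
\end{enumerate}
\end{observation}

\begin{proof}
The set $U$ contains all tuples extending certain partial automorphisms $p_1,\dots,p_n$ of a finite substructure $A_0\ni w$. Take an extension $A$ of $A_0$ given by EPPA, place it in $M$ over $A_0$, and extend each $p_i$ to an automorphism of $A$. This gives (1). Part (2) is the extension property of $M$.
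\end{proof}

We shall recognize meager conjugacy classes by a routine Baire category argument.

\begin{lemma}\label{lem:meager}
Let $I$ be a function on $\Aut(M)^n\times M$ such that $I(g\alpha g^{-1},gw)=I(\alpha,w)$ for all $g\in\Aut(M)$ and all $\alpha,w$. Fix $w\in M$. Suppose that every nonempty open set in $\Aut(M)^n$ has nonempty open subsets $U_0,U_1$ such that $I(\alpha_0,w)\ne I(\alpha_1,w)$ for all $\alpha_0\in U_0$ and $\alpha_1\in U_1$. Then every diagonal conjugacy class in $\Aut(M)^n$ is meager.
\end{lemma}

\begin{proof}
A fibre of $\alpha\mapsto I(\alpha,w)$ cannot meet both $U_0$ and $U_1$, so it is nowhere dense. Since $I(g\beta g^{-1},w)=I(\beta,g^{-1}w)$ and $M$ is countable, the conjugacy class of any $\beta$ is covered by countably many fibres.
\end{proof}

\subsection{Graphs with marked bow ties}

A \emph{coloured graph} is a simple graph each of whose edges is either red or blue. A \emph{homomorphism} of coloured graphs sends edges to edges of the same colour. From now on $k\in\{2,3\}$ is fixed.

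A \emph{red wing} at a vertex $w$ is a $k$-element set $P\not\ni w$ such that $P\cup\{w\}$ is a red clique. Blue wings are defined in the same way. A \emph{bow tie} is a triple $s=\langle w,P,Q\rangle$, where $P$ is a red wing and $Q$ is a blue wing at $w$. We call $w$ its \emph{centre}, and we put $\supp(s)=\{w\}\cup P\cup Q$. The wings are automatically disjoint. No condition is imposed on edges between them.

An \emph{orientation} of a $k$-element set $P$ is an enumeration of $P$ up to even permutations. Let $O(P)$ be the set of the two orientations of $P$. The set of \emph{marks} available to $s$ is the disjoint union
\[
 \Lambda(s)=\begin{cases}
 O(P)\sqcup O(Q)&\text{if }k=2,\\
 O(P)\sqcup O(Q)\sqcup P\sqcup Q&\text{if }k=3.
 \end{cases}
\]
For $k=2$, an orientation of a wing amounts to a choice of one of its two vertices.

\begin{definition}
$\K_k$ is the class of finite coloured graphs in which every bow tie $s$ is assigned exactly one mark $\mu(s)\in\Lambda(s)$.
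\end{definition}

We regard $\K_k$ as a class of relational structures. Besides the two edge relations, there is one relation of arity $2k+1$ for each summand of $\Lambda$. Such a relation holds of $\langle w,u_1,\dots,u_k,x_1,\dots,x_k\rangle$ when $\langle w,\{u_1,\dots,u_k\},\{x_1,\dots,x_k\}\rangle$ is a bow tie whose mark is, respectively, the orientation $(u_1,\dots,u_k)$, the orientation $(x_1,\dots,x_k)$, the vertex $u_1$, or the vertex $x_1$. Membership in $\K_k$ depends only on substructures with at most $2k+1$ points, so the class is finitely bounded.

The marks were chosen to make the first part of the next observation true.

\begin{observation}\label{obs:marks}
Let a group $\Gamma$ act on a coloured graph.
\begin{enumerate}
\item A subgroup stabilizing a bow tie $s$ fixes an element of $\Lambda(s)$ if and only if, on at least one wing of $s$, it induces a proper subgroup of the symmetric group.
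\item Let $S$ be a $\Gamma$-invariant set of bow ties. If the stabilizer of each $s\in S$ fixes an element of $\Lambda(s)$, then the members of $S$ can be marked $\Gamma$-invariantly.
\end{enumerate}
\end{observation}

\begin{proof}
The full symmetric group of a wing fixes neither an orientation nor a vertex of that wing. A proper subgroup of $\Sym(2)$ is trivial. A proper subgroup of $\Sym(3)$ fixes an orientation or a vertex. This proves (1). For (2), choose a fixed mark on one bow tie in each orbit and transport it by $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that $A_1,\dots,A_m\in\K_k$ agree on their pairwise intersections. Then there is a member of $\K_k$ on the set $A_1\cup\dots\cup A_m$ that has every $A_i$ as a substructure.
\end{lemma}

\begin{proof}
Take the union of the coloured graphs. It induces the given graph on each $A_i$. A bow tie contained in some $A_i$ keeps its mark, which does not depend on $i$. Mark the remaining bow ties arbitrarily.
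\end{proof}

Thus $\K_k$ is a Fra\"iss\'e class with strong amalgamation. We denote its limit by $\M_k$.

\begin{proposition}\label{prop:basic}
The structure $\M_k$ is primitive and supersimple of SU-rank~$1$. For every $n$ there is a dense diagonal conjugacy class in $\Aut(\M_k)^n$.
\end{proposition}

\begin{proof}
The group $\Aut(\M_k)$ is transitive. It has three orbits on ordered pairs of distinct vertices: red edges, blue edges and non-edges. Given one of these three relations and any two vertices, there is a third vertex related in that way to both. Hence an invariant equivalence relation other than equality has a single class.

The theory of $\M_k$ eliminates quantifiers. In a saturated model, call sets $X$ and $Y$ independent over $C$ if $X\cap Y\subseteq C$. This relation is invariant, symmetric, monotone and transitive, and it has finite and local character. It satisfies extension by strong amalgamation. It satisfies the independence theorem by compactness and Lemma~\ref{lem:glue} with $m=3$. By the Kim--Pillay theorem~\cite{KP}, a theory with such a relation is simple and the relation is forking independence. So a $1$-type can fork only by becoming algebraic, and the SU-rank is $1$.

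Bow ties are connected, so the disjoint union of two members of $\K_k$, with no edges between them, contains no new bow tie. It follows that the disjoint union of two $n$-systems is an $n$-system. Now apply Theorem~\ref{thm:KR}.
\end{proof}

\section{Coherent extension of partial automorphisms}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:eppa}
The classes $\K_2$ and $\K_3$ have coherent EPPA.
\end{theorem}

A free amalgam of a red clique and a blue clique over a vertex can contain an unmarked bow tie, so Theorem~\ref{thm:SS} does not apply to $\K_k$. We apply it to a class in which marks are optional, and then lift the resulting structure twice. The second lift supplies the missing marks. The first one removes symmetries that would prevent us from doing so coherently. Both use the method of valuation functions, which goes back to Hodkinson and Otto~\cite{HO} and was developed in~\cite{EHKN,HKN}. Valuations were used to supply orientations of edges in~\cite{HJKS}.

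Fix $A\in\K_k$. Throughout the section, $p$ and $q$ range over partial automorphisms of $A$, and $qp$ is written only when $\rng(p)=\dom(q)$.

\subsection{Partial markings and lifts}

A \emph{partially marked graph} is a coloured graph in which each bow tie has at most one mark, and no mark is an orientation of a red wing. Its bow ties without a mark are called \emph{open}. The finite partially marked graphs form a free amalgamation class. Let $A^-$ be obtained from $A$ by erasing those marks that are orientations of red wings. Every $p$ is a partial automorphism of $A^-$. By Theorem~\ref{thm:SS}, there are a finite partially marked graph $B_0$ extending $A^-$ and a coherent map $p\mapsto p_0\in\Aut(B_0)$ with $p\subseteq p_0$.

\begin{observation}\label{obs:pullback}
A homomorphism $\pi$ of coloured graphs is injective on the support of every bow tie $s$. Indeed, two vertices of $\supp(s)$ are either adjacent, or joined to the centre by edges of different colours. Hence $\pi(s)$ is a bow tie, and $\pi$ induces a bijection $\Lambda(s)\to\Lambda(\pi(s))$. In particular, marks can be pulled back along $\pi$.
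\end{observation}

Both lifts have the following form. Let $B\supseteq A$ be a finite coloured graph, and let $p\mapsto\hat p\in\Aut(B)$ be coherent with $p\subseteq\hat p$. Let $S$ be a set of edges or a set of bow ties of $B$ that is invariant under all $\hat p$. The support of an edge is the set of its two endpoints. For $b\in B$ put $S_b=\{s\in S:b\in\supp(s)\}$, and let
\[
 B[S]=\{\langle b,\xi\rangle: b\in B,\ \xi\colon S_b\to\Z_2\}.
\]
We identify $a\in A$ with $\langle a,0\rangle\in B[S]$.

\begin{lemma}\label{lem:lift}
Suppose that elements $\delta(p,s,b)\in\Z_2$, for $s\in S$ and $b\in\supp(s)$, satisfy
\begin{enumerate}
\item $\delta(p,s,b)=0$ whenever $b\in\dom(p)$;
\item $\delta(qp,s,b)=\delta(p,s,b)+\delta(q,\hat ps,\hat pb)$.
\end{enumerate}
Define $\tilde p\langle b,\xi\rangle=\langle\hat pb,\xi'\rangle$, where $\xi'(\hat ps)=\xi(s)+\delta(p,s,b)$ for $s\in S_b$. Then $\tilde p$ is a permutation of $B[S]$ extending $p$, and the map $p\mapsto\tilde p$ is coherent.
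\end{lemma}

\begin{proof}
Since $\hat p$ maps $S_b$ bijectively onto $S_{\hat pb}$, the map $\tilde p$ is a bijection from the fibre over $b$ onto the fibre over $\hat pb$. It extends $p$ by (1). Coherence follows from (2) and the coherence of $p\mapsto\hat p$.
\end{proof}

\subsection{Removing flips}

We say that a permutation \emph{flips} an edge if it exchanges its endpoints.

\begin{lemma}\label{lem:noflip}
There are a finite partially marked graph $B_1$ extending $A^-$, a coherent map $p\mapsto p_1\in\Aut(B_1)$ with $p\subseteq p_1$, and a homomorphism $\pi\colon B_1\to B_0$ such that
\begin{enumerate}
\item $\pi$ is the identity on $A$, we have $\pi\circ p_1=p_0\circ\pi$, and the partial marking of $B_1$ is the pullback of that of $B_0$;
\item $p_1$ flips no edge disjoint from $\pi^{-1}[\dom(p)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the set of edges of $B_0$, let $B_1=B_0[E]$, and let $\pi$ be the projection. Join $\langle u,\xi\rangle$ to $\langle v,\eta\rangle$ when $e=\{u,v\}$ is an edge and $\xi(e)=\eta(e)$, and give the new edge the colour of $e$. Pull back the partial marking along $\pi$. The structure induced on $A$ is $A^-$.

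Fix a linear order on $B_0$. Put $\delta(p,e,b)=1$ if $e$ is disjoint from $\dom(p)$ and $p_0$ reverses the order of its two endpoints. Otherwise put $\delta(p,e,b)=0$. Condition (1) of Lemma~\ref{lem:lift} is clear. If $\rng(p)=\dom(q)$, then $e$ is disjoint from $\dom(p)$ exactly when $p_0e$ is disjoint from $\dom(q)$. Since order reversals add modulo $2$, condition (2) follows. Let $p_1$ be the resulting lift. As $\delta(p,e,b)$ is the same for both endpoints $b$ of $e$, the map $p_1$ preserves the coloured graph. It covers $p_0$, so it preserves the partial marking too.

Suppose that $p_1$ flips an edge with endpoints $\langle u,\xi\rangle$ and $\langle v,\eta\rangle$, where $u,v\notin\dom(p)$. Then $p_0$ flips $e=\{u,v\}$, and so $\delta(p,e,u)=1$. Thus $\eta(e)=\xi(e)+1$, which contradicts the definition of edges in $B_1$.
\end{proof}

Let $S$ be the set of open bow ties of $B_1$. For $D\subseteq A$ and $s\in S$ put
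\[
 X(D,s)=\supp(s)\setminus\pi^{-1}[D].
\]
Note that $p_1[X(\dom(p),s)]=X(\rng(p),p_1s)$. The absence of flips lets us select an odd subset of each nonempty $X(D,s)$ in an equivariant way.

\begin{lemma}\label{lem:odd}
There are sets $T(D,s)\subseteq X(D,s)$, for $D\subseteq A$ and $s\in S$, such that
\begin{enumerate}
\item $T(D,s)$ has odd cardinality whenever $X(D,s)\ne\emptyset$;
\item $p_1[T(\dom(p),s)]=T(\rng(p),p_1s)$ for all $p$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Declare $\langle\dom(p),s\rangle$ equivalent to $\langle\rng(p),p_1s\rangle$, for all $p$ and $s$. By coherence this is an equivalence relation. On the classes where $X$ is empty we let $T$ be empty. In each remaining class choose a representative $\langle D,s\rangle$, and consider the group
\[
 \Gamma=\{p:\dom(p)=\rng(p)=D,\ p_1s=s\}.
\]
It acts on $X(D,s)$ through $p\mapsto p_1$. Let $T(D,s)$ be one of its orbits.

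The group preserves the centre and each wing of $s$, so $T(D,s)$ is a clique. If this orbit had even size, the permutation group induced on it would have even order, and would contain an involution. That involution would flip an edge disjoint from $\pi^{-1}[D]$, contrary to Lemma~\ref{lem:noflip}. So the size is odd.

For $p$ with domain $D$ define $T(\rng(p),p_1s)=p_1[T(D,s)]$. If $p$ and $q$ lead to the same pair, then $q^{-1}p\in\Gamma$, so the definition does not depend on the choice. Property (2) follows from coherence.
\end{proof}

\subsection{Supplying the missing marks}

\begin{proof}[Proof of Theorem~\ref{thm:eppa}]
For an orientation $o$, write $o+0=o$, and write $o+1$ for the opposite orientation. We choose a reference orientation $o(s)$ of the red wing of each $s\in S$. If $\pi(s)$ is contained in $A$, then $\pi(s)$ is open in $A^-$, so its mark in $A$ is an orientation of its red wing. In that case let $o(s)$ be the pullback of this mark. Otherwise choose $o(s)$ arbitrarily.

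Define $\varepsilon(p,s)\in\Z_2$ by
\[
 p_1(o(s))=o(p_1s)+\varepsilon(p,s).
\]
Then $\varepsilon(qp,s)=\varepsilon(p,s)+\varepsilon(q,p_1s)$. If $X(\dom(p),s)$ is empty, then $\pi(s)$ is contained in $\dom(p)$ and $\pi(p_1s)=p(\pi(s))$. Since $p$ preserves the marks of $A$, we have $\varepsilon(p,s)=0$ in this case. Put
\[
 \delta(p,s,b)=\begin{cases}\varepsilon(p,s)&\text{if }b\in T(\dom(p),s),\\ 0&\text{otherwise.}\end{cases}
\]
Condition (1) of Lemma~\ref{lem:lift} holds because $T(\dom(p),s)$ is disjoint from $\dom(p)$. Condition (2) follows from the identity for $\varepsilon$ and Lemma~\ref{lem:odd}(2). Moreover,
\begin{equation}\label{eq:sum}
 \sum_{b\in\supp(s)}\delta(p,s,b)=\varepsilon(p,s),
\end{equation}
because either $T(\dom(p),s)$ has odd size or both sides vanish.

Let $B_2=B_1[S]$, let $\rho\colon B_2\to B_1$ be the projection, and let $p\mapsto p_2$ be the coherent map given by Lemma~\ref{lem:lift}. Join two vertices of $B_2$ by a red or blue edge exactly when their projections are joined by an edge of that colour. Every $p_2$ is an automorphism of this coloured graph.

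Let $t$ be a bow tie of $B_2$ and let $s=\rho(t)$. If $s$ has a mark, we give $t$ its pullback. If $s$ is open, we give $t$ the pullback of the orientation
\[
 o(s)+\sigma(t),\qquad\text{where }\sigma(t)=\sum_{\langle b,\xi\rangle\in\supp(t)}\xi(s).
\]
Now every bow tie has exactly one mark, so $B_2\in\K_k$. The vertices of $A$ have zero valuations. By the choice of $o$, the structure induced on them is therefore the original structure $A$.

It remains to check that $p_2$ preserves the mark of $t$. This is clear when $s$ has a mark in $B_1$. Suppose that $s$ is open. By Observation~\ref{obs:pullback}, the map $\rho$ is a bijection from $\supp(t)$ onto $\supp(s)$. Hence \eqref{eq:sum} gives $\sigma(p_2t)=\sigma(t)+\varepsilon(p,s)$, and so
\[
 p_1\bigl(o(s)+\sigma(t)\bigr)=o(p_1s)+\varepsilon(p,s)+\sigma(t)=o(p_1s)+\sigma(p_2t).
\]
Thus $p_2$ takes the mark of $t$ to the mark of $p_2t$, and $p_2\in\Aut(B_2)$.
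\end{proof}

\section{No generic automorphism}

We treat $\M_2$ and $\M_3$ together. The threshold $k-1$ below is the number of elements needed to generate $\Sym(k)$, for $k\in\{2,3\}$.

Let $\alpha$ be an action of $F_n$ on $\M_k$ or on a member of $\K_k$. For a vertex $w$ and a colour $c$, let $I_c(\alpha,w)$ be the set of all subgroups $H\le F_n$ with the following property: $H$ fixes $w$, and there is an $H$-invariant wing $P$ of colour $c$ at $w$ on which $H$ induces $\Sym(P)$.

\begin{observation}\label{obs:disjoint}
The sets $I_{\rm red}(\alpha,w)$ and $I_{\rm blue}(\alpha,w)$ are disjoint. A subgroup belonging to both would stabilize a bow tie centred at $w$ and induce the full symmetric group on both its wings. It would also fix the mark of that bow tie, which is impossible by Observation~\ref{obs:marks}(1).
\end{observation}

On the other hand, the kernel of a finite action can be put into either set.

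\begin{lemma}\label{lem:extend}
Let $n\ge k-1$, let $\alpha$ be an action of $F_n$ on $A\in\K_k$ with kernel $N$, and let $w\in A$. For each colour $c$ there are an extension $B\in\K_k$ of $A$ and an action $\beta$ on $B$ extending $\alpha$ such that $N\in I_c(\beta,w)$.
\end{lemma}

\begin{proof}
The subgroup $N$ has finite index in $F_n$, so it is free of rank at least $n$. Choose a surjective homomorphism $\theta\colon N\to\Sym(k)$. Let $W$ be the induced $F_n$-set. Explicitly, $W$ is the quotient of $F_n\times\{1,\dots,k\}$ by the identifications
\[
 \langle\gamma h,i\rangle\sim\langle\gamma,\theta(h)i\rangle\qquad(h\in N),
\]
and $F_n$ acts by left multiplication on the first coordinate. The set $W$ is finite. It is the disjoint union of the $k$-element blocks $P_{\gamma N}$, where $P_{\gamma N}$ is the image of $\{\gamma\}\times\{1,\dots,k\}$. Since $N$ is normal, it is the stabilizer of every block. It induces the full symmetric group on $P_N$.

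Let $B=A\sqcup W$. Keep the edges of $A$, make each $P_{\gamma N}\cup\{\gamma w\}$ a clique of colour $c$, and add no other edges. This is well defined because $N$ fixes $w$. The group $F_n$ acts on the resulting coloured graph.

The bow ties contained in $A$ keep their marks. Let $s$ be any other bow tie. A vertex of $W$ has exactly $k$ neighbours, all joined to it in colour $c$. Consequently, the centre of $s$ and its wing of the other colour lie in $A$, while its wing of colour $c$ is one of the blocks. The stabilizer of $s$ is thus contained in $N$, and it fixes the wing lying in $A$ pointwise. By Observation~\ref{obs:marks}, all these bow ties can be marked invariantly. This gives $B\in\K_k$ and the action $\beta$. The wing $P_N$ witnesses that $N\in I_c(\beta,w)$.
\end{proof}

\begin{theorem}\label{thm:meager}
If $n\ge k-1$, then every diagonal conjugacy class in $\Aut(\M_k)^n$ is meager.
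\end{theorem}

\begin{proof}
Fix $w\in\M_k$ and a nonempty open set $U\subseteq\Aut(\M_k)^n$. By Theorem~\ref{thm:eppa} and Observation~\ref{obs:open}(1), there is an action $\alpha$ on a finite substructure containing $w$ such that $V_\alpha\subseteq U$. Let $N$ be its kernel. Lemma~\ref{lem:extend} and Observation~\ref{obs:open}(2) give, for each colour $c$, a nonempty open set $U_c\subseteq U$ such that $N\in I_c(\beta,w)$ for all $\beta\in U_c$.

By Observation~\ref{obs:disjoint}, the set $I_{\rm red}(\beta,w)$ contains $N$ for every $\beta\in U_{\rm red}$ and for no $\beta\in U_{\rm blue}$. Now apply Lemma~\ref{lem:meager} to $I_{\rm red}$.
\end{proof}

\begin{corollary}\label{cor:M2}
The class $\K_2$ has coherent EPPA, but every conjugacy class of $\Aut(\M_2)$ is meager. No open subgroup of $\Aut(\M_2)$ has a generic element, and the $1$-systems over $\K_2$ have JEP but not WAP.
\end{corollary}

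\begin{proof}
The first sentence follows from Theorems~\ref{thm:eppa} and~\ref{thm:meager}. A conjugacy class of an open subgroup is contained in a conjugacy class of the whole group, so it is meager in the subgroup. The claim about $1$-systems follows from Proposition~\ref{prop:basic} and Theorem~\ref{thm:KR}.
\end{proof}

\section{A generic automorphism without a generic pair}

For $k=3$, the restriction imposed by the marks is invisible to cyclic groups. This allows us to amalgamate single automorphisms.

\begin{proposition}\label{prop:total}
The $1$-systems $\langle A,f\rangle$ over $\K_3$ with $f\in\Aut(A)$ have the amalgamation property.
\end{proposition}

\begin{proof}
Let $\langle B,g\rangle$ and $\langle C,h\rangle$ be two such systems extending $\langle A,f\rangle$, with $B\cap C=A$. Then $g\cup h$ is an automorphism of the union of the two coloured graphs. The bow ties contained in $B$ or in $C$ keep their marks, and the others form an invariant set. The stabilizer of any bow tie in the group generated by $g\cup h$ is cyclic, so it cannot induce $\Sym(3)$ on a wing. By Observation~\ref{obs:marks}, the remaining bow ties can be marked invariantly.
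\end{proof}

\begin{theorem}\label{thm:M3}
The structure $\M_3$ has a generic automorphism. Every diagonal conjugacy class of pairs in $\Aut(\M_3)$ is meager, and so no open subgroup of $\Aut(\M_3)$ has a generic pair.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:eppa}, every $1$-system extends to a system $\langle A,f\rangle$ with $f\in\Aut(A)$. Any two extensions of $\langle A,f\rangle$ can be extended further to systems of the same kind, and then amalgamated over $\langle A,f\rangle$ by Proposition~\ref{prop:total}. Hence the $1$-systems have WAP. They have JEP by Proposition~\ref{prop:basic}, so Theorem~\ref{thm:KR} gives a generic automorphism. The rest is Theorem~\ref{thm:meager} with $k=3$ and $n=2$.
\end{proof}

\section{A binary example}

The centres of bow ties are what make disjoint unions possible in Proposition~\ref{prop:basic}. If we give up dense conjugacy classes, primitivity and strong amalgamation, then the obstruction already occurs in a binary language.

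Let $\mathcal B$ be the class of finite structures of the following kind. Each vertex is red or blue. There is a colour-preserving involution $x\mapsto x'$ without fixed points, whose orbits we call \emph{couples}. For every red couple $P$ and every blue couple $Q$, one vertex $\mu(P,Q)\in P\cup Q$ is marked. We treat the involution as a unary function. We record the marks by the binary relation which holds of $\langle x,y\rangle$ when $x$ and $y$ have different colours and $x$ is the mark of their two couples.

This is a Fra\"iss\'e class, since in an amalgam the new marks can be chosen arbitrarily. Let $\mathbb B$ be its limit. Every atomic formula involves at most two variables. Hence $\mathbb B$ is also homogeneous in the finite binary relational language that names the quantifier-free types of pairs. In that language, a partial automorphism extends uniquely to the closure of its domain under the involution. So EPPA for $\mathcal B$ implies EPPA for the relational age.

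\begin{theorem}\label{thm:binary}
The class $\mathcal B$ has EPPA, and every conjugacy class of $\Aut(\mathbb B)$ is meager.
\end{theorem}

\begin{proof}
For a four-element set $X$, let $V(X)$ be the normal Klein four-subgroup of $\Sym(X)$. It acts regularly on $X$, and we write the group and its action additively. A bijection $g\colon X\to Y$ induces an isomorphism $g_*\colon V(X)\to V(Y)$ with $g(x+v)=g(x)+g_*(v)$.

Let $A\in\mathcal B$. For a couple $P$ of $A$ put $\Xi_P=\prod_QV(P\cup Q)$, where $Q$ ranges over the couples of the other colour. Let $B$ have the couples $P\times\{\xi\}$, for $\xi\in\Xi_P$, each with the colour of $P$. For $P$ red and $Q$ blue, the mark of $P\times\{\xi\}$ and $Q\times\{\eta\}$ is the one of their four vertices that lies over
\[
 \mu(P,Q)+\xi(Q)+\eta(P).
\]
Then $B\in\mathcal B$, and $x\mapsto\langle x,0\rangle$ embeds $A$ in $B$.

Let $p$ be a partial automorphism of $A$. Extend it to a permutation $g$ of $A$ that preserves colours and couples. Define $\varepsilon(P,Q)\in V(P\cup Q)$ by
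\[
 g\bigl(\mu(P,Q)+\varepsilon(P,Q)\bigr)=\mu(gP,gQ).
\]
This element is zero when $P\cup Q\subseteq\dom(p)$. We can therefore choose $\delta_P\in\Xi_P$, for all couples $P$, so that $\varepsilon(P,Q)=\delta_P(Q)+\delta_Q(P)$, and $\delta_P=0$ whenever $P\subseteq\dom(p)$. The map
\[
 \langle x,\xi\rangle\mapsto\langle gx,\,g_*(\xi+\delta_P)\rangle\qquad(x\in P,\ \xi\in\Xi_P)
\]
is a permutation of $B$ that extends $p$ and preserves colours and couples. Here $g_*$ moves the coordinate $Q$ to the coordinate $gQ$. It preserves marks because
\[
 \mu(gP,gQ)+g_*\bigl(\xi(Q)+\eta(P)+\varepsilon(P,Q)\bigr)=g\bigl(\mu(P,Q)+\xi(Q)+\eta(P)\bigr).
\]
This proves EPPA.

For $g\in\Aut(\mathbb B)$ and a colour $c$, let $J_c(g)$ be the set of all $m\ge1$ such that $g^m(x)=x'$ for some vertex $x$ of colour $c$. This set is invariant under conjugation. The sets $J_{\rm red}(g)$ and $J_{\rm blue}(g)$ are disjoint, since an automorphism flipping both a red couple and a blue couple would move their mark.

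Let $f$ be an automorphism of $A\in\mathcal B$, and let $m$ be its order. Given $c$, add vertices $x_i$ of colour $c$, for $i\in\Z/2m\Z$, and put $x_i'=x_{i+m}$ and $f(x_i)=x_{i+1}$. A power of $f$ that stabilizes a new couple is a power of $f^m$, so it fixes $A$ pointwise. Every couple of the other colour lies in $A$. We can thus choose the new marks invariantly, by marking a vertex of $A$ for one pair of couples in each orbit. Every automorphism $g$ of $\mathbb B$ extending a copy of the resulting system has $m\in J_c(g)$. By Observation~\ref{obs:open}, Lemma~\ref{lem:meager} applies to $I(g,w)=J_{\rm red}(g)$.
\end{proof}

We do not know whether the features of $\M_2$ and $\mathbb B$ can be combined.

\begin{question}
Is there a primitive structure, homogeneous in a finite binary relational language, whose age has EPPA and whose automorphism group has only meager conjugacy classes?
\end{question}

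Our examples show that adding constants need not repair the failure of genericity. They do not rule out adding relations.

\begin{question}
Let $M$ be homogeneous in a finite relational language, and suppose that its age has EPPA. Does $M$ have an $\omega$-categorical expansion with ample generics?
\end{question}

\end{document}
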